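# CENTRAL LIMIT THEOREM FOR A MANY-SERVER QUEUE WITH RANDOM SERVICE LAWS

Claude

*Autonomous unpublished manuscript*

We consider a queue in the Halfin–Whitt regime in which every server has its own, possibly random, service law. Service times need be neither exponential nor independent: the completions of a server, measured in its busy time, form an arbitrary stationary simple point process. When customers are routed to the longest idle server, the scaled number in system converges to the solution of a stochastic Volterra equation whose kernel is the average Palm mean function of the servers. For i.i.d. servers, the only condition on the service law is that the number of completions in unit time has a finite second moment. If this fails, the scaled process is not tight under any policy. A limit of the same form is obtained for routing to the fastest idle server, provided the slowest servers are of renewal type and either are identical or have converging renewal densities.

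**1. Introduction.** The diffusion limit of Halfin and Whitt [9] concerns a critically loaded queue with many identical exponential servers. Much of the later work removes one of these two assumptions on the servers and keeps the other.

For identical servers with a general service distribution, Reed [14] obtained a limit described by a convolution equation; see also Puhalskii and Reed [13] and Kaspi and Ramanan [11]. For exponential servers with i.i.d. random rates, Atar [2] obtained a one-dimensional diffusion with random drift under two policies. The first, P1, routes to the server that has been idle longest. The second, P2, routes to the fastest idle server, and had been studied for finitely many pools by Armony [1]. Büke and Qin [6] extended Atar's results to a broad class of policies and to abandonment, and Büke, dos Reis and Platonov [5] treated strategic servers. In all four papers the servers are exponential.

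The closest work that removes both assumptions is that of Reed and Shaki [15]. They consider finitely many pools, each with i.i.d. service times, under policies that hold the cumulative idleness of the pools in fixed proportion. We know of no earlier limit theorem for P1 or P2 with servers that are both heterogeneous and generally distributed.

In this paper each server has its own law, and its successive service times may depend on one another. Theorem 2.1 identifies the limit under P1, with no density, mixing or renewal hypothesis. It contains Theorem 2.1 and Corollary 4.1 of [2]. For i.i.d. servers its moment condition is necessary as well as sufficient (Theorem 4.1). The limit depends on the servers only through their first two moment measures. One consequence is that some populations with no exponential server have exactly the Halfin–Whitt diffusion as their limit.

Theorem 2.2 treats P2. It covers finitely many pools with distinct rates and arbitrary service distributions, as well as a continuum of rates under a smoothness condition on the slowest servers. It also removes the assumption of bounded rates from Theorem 2.2 of [2]. Unlike our result for P1, it is not definitive: we do not know the limit when the slowest servers are arbitrary.

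The proof for P1 is pathwise. We compare the system with one whose servers never rest, a device used for other purposes by Gamarnik and Goldberg [8]. From [2] we take the observation that an idle period is asymptotically proportional to the current number of idle servers. The main new step is a uniform law of large numbers for the completions that idleness postpones past a given time (Lemma 3.3). It is combined with the upper and lower relaxed limits of Barles and Perthame [4].

Section 2 describes the model and states the results. Section 3 contains the proofs. Section 4 treats i.i.d. servers.

**2. Model description and main results.** Let $\mathbb D$ be the space of real RCLL functions on $\mathbb R_+$ with the Skorohod topology. Write $|x|_{*,T}=\sup_{t\le T}|x(t)|$ and $\Delta x(t)=x(t)-x(t-)$, and let $\bar w_T(x,\rho)$ be the modulus of continuity of $x$ on $[0,T]$. A point process $S$ is identified with its set of points and with its counting measure, and $S(t)=S((0,t])$. The index $n$ of the system is usually suppressed.

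The $n$th system has $N$ servers, an infinite buffer, and $X_0$ customers at time zero. The set $K_0$ of initially idle servers has $(X_0-N)^-$ elements. Server $k$ carries a simple point process $S_k$. Let $B_k(t)$ be the indicator that it is busy, and let $I_k=1-B_k$. Its departure process and the number of customers in the system are

$$
D_k(t)=S_k\Big(\int_0^tB_k(s)\,ds\Big),\qquad X=X_0+A-\sum_kD_k, \tag{2.1}
$$

where $A$ counts arrivals and $A(0)=0$. Service is never interrupted and routing is work conserving, so that $I:=\sum_kI_k=(X-N)^-$. Simultaneous events are handled one at a time: first completions, in decreasing order of index, and then arrivals.

The *environment* is a random element $\Theta=\Theta^n$ of a Polish space. It determines $N$, $X_0$, $K_0$, a subset $K_1\subset K_0$, and a law for each $S_k$. Given $\Theta$, the $S_k$ are independent with these laws. For $k\notin K_1$ the law is that of a stationary point process on $\mathbb R$, and we call the server *stationary*. For $k\in K_1$ it is the law of a point process on $(0,\infty)$, and we call the server *fresh*. Fresh servers allow an initially idle server to begin with a full service time rather than a residual one. The set $K_1$ may be empty.

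Let $\sum'$ denote summation over stationary servers. For such a server set

$$
\mu_k=E[S_k(1)\mid\Theta],\qquad H_k(t)=E\Big[\sum_{\tau\in S_k\cap(0,1]}S_k((\tau,\tau+t])\ \Big|\ \Theta\Big].
$$

Thus $H_k/\mu_k$ is the mean number of completions within $t$ units of busy time after a typical completion.

We call $k$ a *renewal server* if, given $\Theta$, its service times are independent with a common distribution $F_k$ on $(0,\infty)$ of finite mean $1/\mu_k$. For a stationary server the first service time instead has the equilibrium distribution $F_k^e(t)=\mu_k\int_0^t(1-F_k)$. In that case $H_k=\mu_kU_k$, where $U_k=\sum_{j\ge1}F_k^{*j}$ is the renewal function. A server that never completes a service is included, with $F_k=U_k=0$ and $\mu_k=0$.

Fix $\mu>0$, and let $\widehat X=n^{-1/2}(X-N)$ and $\widehat I=n^{-1/2}I=\widehat X^-$. In the following assumptions, $U$ and $V$ are deterministic, finite, nondecreasing, right-continuous functions with $U(0)=V(0)=0$.

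**(A0)** The process $A$ is independent of $(\Theta,\{S_k\})$, and $\widehat A(t):=n^{-1/2}(A(t)-n\mu t)$ converges weakly to a continuous process $\alpha$.

**(A1)** In probability, $n^{-1}\sum'H_k(t)\to\mu U(t)$ at each continuity point of $U$, and $n^{-1}\sum'\mu_k^2$ converges to a constant $m_2$.

**(A2)** $\lim_{M\to\infty}\limsup_nE\big[n^{-1}\sum'S_k(1)^21_{\{S_k(1)>M\}}\big]=0$.

**(A3)** With $\zeta^n=n^{-1/2}(\sum'\mu_k-n\mu)$, one has $(\widehat X_0,\zeta^n)\Rightarrow(\xi_0,\zeta)$.

**(A4)** At each continuity point of $V$, in probability,

$$
n^{-1/2}\sum_{k\in K_1}S_k(t)-\widehat X_0^-V(t)\to0,\qquad n^{-1/2}\max_{k\in K_1}S_k(t)\to0.
$$

If $K_1$ is empty, (A4) holds with $V=0$.

Let $G$ be a continuous centered Gaussian process with stationary increments and

$$
\operatorname{Var}G(t)=\mu t+2\mu\int_0^tU(s)\,ds-m_2t^2. \tag{2.2}
$$

Take $\alpha$, $G$ and $(\xi_0,\zeta)$ independent, and set

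$$
y(t)=\xi_0+\alpha(t)-G(t)-\zeta t.
$$

For $f\in\mathbb D$, the equation $x(t)=f(t)+\int_{(0,t]}x(t-s)^-dU(s)$ has a unique solution in $\mathbb D$, and $f\mapsto x$ is Lipschitz for each norm $|\cdot|_{*,T}$. Indeed, if $\ell$ is so large that $\int_{(0,T]}e^{-\ell s}dU(s)\le1/2$, the right side is a contraction for the norm $\sup_{t\le T}e^{-\ell t}|x(t)|$.

Under *policy* P1 the idle servers form a line, whose initial order is determined by $\Theta$. A server that finishes a service and finds the buffer empty joins the end of the line. An arriving customer goes to the server at its head.

THEOREM 2.1. *Assume (A0)–(A4), and let $\xi$ be the solution of*

$$
\xi(t)=y(t)-\xi_0^-V(t)+\int_{(0,t]}\xi(t-s)^-\,dU(s),\qquad t\ge0. \tag{2.3}
$$

*Then the following hold under policy P1.*

(i) *If $U$ and $V$ are continuous, or if $\xi_0\ge0$ a.s., then $\xi$ is continuous and $\widehat X\Rightarrow\xi$ in $\mathbb D$.*

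(ii) *In every case, the finite-dimensional distributions of $\widehat X$ converge to those of $\xi$ at times outside the countable set $\mathcal T$ of finite sums of discontinuity points of $U$ and $V$.*

REMARK 2.1. Convergence in $\mathbb D$ can fail outside case (i). Take unit deterministic service times, $K_1=\varnothing$ and $\xi_0<0$. Then $\xi$ jumps upward by $\xi_0^-$ at time 1, whereas the upward jumps of $\widehat X$ are bounded by those of $\widehat A$.

REMARK 2.2. In the model of [2], $S_k$ is Poisson, $K_1=\varnothing$ and $H_k(t)=\mu_k^2t$. The assumptions of [2], Theorem 2.1, imply (A0)–(A4) with $U(t)=\gamma t$, where $\gamma=m_2/\mu$. Then $G$ is a Brownian motion with variance $\mu t$, and (2.3) is equation (2.20) of [2].

Under *policy* P2 the servers are numbered by increasing rate, and an arriving customer goes to the idle server with the largest index. The proof applies to any numbering determined by $\Theta$. As in [2], the initially idle servers are the slowest ones. We take them to be fresh:

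$$
K_0=K_1=\{1,\dots,I(0)\}.
$$

For $\delta\in(0,\mu)$ let $K^\delta=\{1,\dots,j\}$, where $j$ is the least index with $\sum_{I(0)<k\le j}\mu_k\ge\delta n$. We consider two conditions on the slowest servers.

**(B1)** There are $p>0$ and a distribution $F_*$ on $(0,\infty)$, with finite mean $1/\mu_*$, such that with probability tending to one the servers $1,\dots,\lfloor pn\rfloor$ are renewal servers with $F_k=F_*$. Let $U_*$ be the renewal function of $F_*$.

**(B2)** There is a locally bounded Borel function $u_*\ge0$ with the following property. For all $T,\varepsilon>0$ there is $\delta\in(0,\mu)$ such that, with probability tending to one, every $k\in K^\delta$ is a renewal server and $U_k$ has a density $u_k$ with $|u_k-u_*|_{*,T}\le\varepsilon$. Let $U_*(t)=\int_0^tu_*$.

THEOREM 2.2. *Assume (A0)–(A3) and either (B1) or (B2). Then, under policy P2, both conclusions of Theorem 2.1 hold with $U_*$ in place of $U$ and $V$, and with the same process $y$. That is, the limit solves*

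$$
\xi(t)=y(t)-\xi_0^-U_*(t)+\int_{(0,t]}\xi(t-s)^-\,dU_*(s). \tag{2.4}
$$

REMARK 2.3. Suppose the rates are i.i.d. with finite variance and essential infimum $\mu_{\min}$, and that 0 is not an isolated atom of their law. The proof of [2], Theorem 2.2, also uses this last restriction. Let $F_k(t)=F(\mu_kt)$, where $F$ has mean one and a continuous density on $\mathbb R_+$, and let $u$ be the renewal density of $F$. Then (B2) holds with $u_*(t)=\mu_{\min}u(\mu_{\min}t)$. For exponential $F$ we obtain the diffusion of [2], Theorem 2.2, without a bound on the rates. Here the term $-\xi_0^-\mu_{\min}t$ in (2.4) compensates for the omission of the idle servers from $\zeta^n$.

We close the section by explaining the form of (2.3). If no server ever rested, $\widehat X$ would converge to $y$, apart from the fresh servers. Under P1, a server that finishes a job at time $s$ rests for about $n^{-1/2}\xi(s)^-/\mu$, and all its later completions are postponed by this amount. The expected number of pairs of completions of one server, the first in $ds$ and the second a time in $du$ later, sums over the servers to about $n\mu\,ds\,dU(u)$. The pause after the first completion carries the second past $t$ when $s$ lies in a window of length $n^{-1/2}\xi(t-u)^-/\mu$. Hence about $n^{1/2}\int\xi(t-u)^-dU(u)$ departures are missing at time $t$. Under P2 the pauses of all but the slowest servers are negligible, so only the slowest servers enter the kernel.

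**3. Proofs.** It suffices to treat deterministic environments. Indeed, the assumptions involve $\Theta$ through countably many random variables. These are the pair in (A3), the sums in (A1) at a countable dense set of times, the conditional expectations in (A2), the conditional probabilities of deviations in (A4), and the indicators of the events in (B1) or (B2). By the Skorohod representation theorem, every subsequence has a further subsequence along which the environments can be realized so that all these variables converge a.s. Almost every realization then satisfies the assumptions with constant $(\xi_0,\zeta)$, and bounded convergence removes the conditioning.

From now on the environment, $\xi_0$ and $\zeta$ are deterministic. By (A3), $n^{-1}\sum'\mu_k\to\mu$ and $\#K_0=O(n^{1/2})$. By stationarity, (A2) remains true when $S_k(1)$ is replaced by $\bar S_k=S_k(J)$ for any bounded interval $J$. Truncation then shows that $n^{-1}\sum'E\bar S_k^2$ is bounded and that

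$$
n^{-1}\sum_{k\in K_0\setminus K_1}E\bar S_k^2\to0,\qquad n^{-1/2}\max_{k\notin K_1}(\mu_k+\bar S_k)\to0\ \text{ in probability}. \tag{3.1}
$$

We use Campbell's formula [3] in the following two forms. Let $g\ge0$, and let $b(\tau)$ be a mark depending only on the shifted configuration $S_k-\tau$. Then

$$
\begin{aligned}
E\sum_{\tau\in S_k}g(\tau,b(\tau))&=\int_{\mathbb R}E\sum_{\tau\in S_k\cap(0,1]}g(s,b(\tau))\,ds,\\
E\sum_{\sigma,\tau\in S_k,\ \sigma<\tau}g(\sigma,\tau)&=\int_{\mathbb R}\int_{(0,\infty)}g(s,s+u)\,dH_k(u)\,ds.
\end{aligned} \tag{3.2}
$$

In particular,

$$
ES_k(t)^2=\mu_kt+2\int_0^tH_k(s)\,ds. \tag{3.3}
$$

The first lemma records two standard maximal inequalities. For part (i), compare [16], Example 2.11.16.

LEMMA 3.1. (i) *If $Z_k$ are independent, nonnegative, nondecreasing, right-continuous processes on $[0,T]$, then*

$$
E\Big|\sum_k(Z_k-EZ_k)\Big|_{*,T}\le4\Big(\sum_kEZ_k(T)^2\Big)^{1/2}.
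$$

(ii) *Let $m\ge1$ and $Z=Z'-Z''$, where $Z'$ and $Z''$ are nondecreasing and right-continuous on $[0,T]$, and $Z''$ is Lipschitz with constant $cm$. Suppose that $E|Z(t+h)-Z(t)|^4\le c(m^2h^2+mh)$ for $0\le t\le t+h\le T$. Then, for $\rho\le T$,*

$$
E\bar w_T(Z,\rho)\le C(c,T)\,m^{1/2}(\rho+m^{-1})^{1/4}.
$$

PROOF. (i) By symmetrization, the left side is at most $2E|\sum\epsilon_kZ_k|_{*,T}$, where the $\epsilon_k$ are independent signs. Given the $Z_k$, choose independent times $\theta_k$ with distribution functions $Z_k(\cdot)/Z_k(T)$, omitting those $k$ for which $Z_k(T)=0$. By Jensen's inequality, the expectation does not decrease if $Z_k(t)$ is replaced by $Z_k(T)1_{\{\theta_k\le t\}}$. Now condition on the $Z_k$ and $\theta_k$, sort the $\theta_k$, and apply Doob's $L^2$ inequality to the partial sums.

(ii) Let $2^{J-1}<m\le2^J$. Let $\omega_j$ be the largest absolute increment of $Z$ between neighbors in the grid of mesh $T2^{-j}$. For $j\le J$ we have $E\omega_j^4\le Cm^22^{-j}$. If $t$ lies between neighbors $t'<t''$ of the finest grid, then $Z(t')-cT\le Z(t)\le Z(t'')+cT$. Dyadic chaining gives

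$$
\bar w_T(Z,\rho)\le C\Big(1+\sum_{j=j_0}^J\omega_j\Big),
$$

where $j_0$ is the largest $j\le J$ with $T2^{-j}\ge\rho$. Taking expectations proves the claim. $\square$

LEMMA 3.2. (i) *For each $n$ let $\{S_k'\}$ be finitely many independent stationary point processes, not necessarily simple. If they satisfy (A2) and $n^{-1}\sum ES_k'(1)$ is bounded, then $n^{-1/2}\sum(S_k'-ES_k')$ is $C$-tight.*

(ii) *The processes $\widehat S(t):=n^{-1/2}\sum'(S_k(t)-\mu_kt)$ converge weakly to $G$.*

PROOF. (i) Split $S_k'$ according to whether $S_k'(T)\le M$ or not. By Lemma 3.1(i) and (A2), the centered and scaled sum of the parts with $S_k'(T)>M$ has small expected supremum for large $M$, uniformly in large $n$. An increment of the other part over an interval of length $h$ has $j$th moment at most $M^{j-1}hES_k'(1)$. By independence, Lemma 3.1(ii) applies to the centered sum of these parts, with $m=n$. This proves $C$-tightness.

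(ii) By (3.3) and (A1), $\operatorname{Var}\widehat S(t)$ converges to the right side of (2.2). Covariances converge because the increments are stationary. Lindeberg's condition follows from (A2) and (3.1), and tightness follows from (i). $\square$

Let $\Phi$ be the set of nonnegative continuous functions on $\mathbb R_+$ with compact support. For $c\ge0$, $\phi\in\Phi$ and a stationary server $k$, give each point $\tau\in S_k$ the delay

$$
b_k(\tau)=1\wedge n^{-1/2}\Big(c+\sum_{\sigma\in S_k,\ \sigma<\tau}\phi(\tau-\sigma)\Big).
$$

The number of points delayed past $t$ is

$$
L_k^{c,\phi}(t)=\#\{\tau\in S_k:\tau\le t<\tau+b_k(\tau)\}.
$$

Our main estimate is the following.

LEMMA 3.3. *For any deterministic sets $K=K^n$ of stationary servers and any $T$,*

$$
\Big|\,n^{-1/2}\sum_{k\in K}L_k^{c,\phi}-n^{-1}\sum_{k\in K}\Big(c\mu_k+\int\phi\,dH_k\Big)\Big|_{*,T}\to0\quad\text{in probability}.
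$$

PROOF. Write $L_k=L_k^{c,\phi}$. This is a stationary process, and by (3.2),

$$
EL_k(t)=E\sum_{\tau\in S_k\cap(0,1]}b_k(\tau).
$$

Without the cap at 1, the right side would equal $n^{-1/2}(c\mu_k+\int\phi\,dH_k)$, again by (3.2). Let $\phi$ vanish beyond $r$, and let $\bar S_k=S_k([-r,1])$. The cap changes the last sum by at most $Cn^{-1/2}\bar S_k^21_{\{\bar S_k>n^{1/2}/C\}}$. By (A2), the mean of the expression in the lemma therefore tends to zero.

Since $L_k(t)\le S_k((t-1,t])$,

$$
n^{-1}\sum_KEL_k(t)^2\le Mn^{-1}\sum_KEL_k(t)+n^{-1}\sum_KE\big[S_k(1)^2;S_k(1)>M\big].
$$

The first term on the right is $O(Mn^{-1/2})$. By (A2) the variance tends to zero, so convergence holds at each fixed $t$.

For uniformity, let $S_k'$ consist of the displaced points $\tau+b_k(\tau)$, counted with multiplicity. It is stationary, $S_k'(1)\le S_k((-1,1])$, and

$$
L_k(t)-L_k(0)=S_k(t)-S_k'(t).
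$$

Hence $S_k'$ has intensity $\mu_k$. Lemma 3.2(i), applied to $\{S_k\}$ and to $\{S_k'\}$, shows that $n^{-1/2}\sum_K(L_k-L_k(0))$ is $C$-tight. The lemma follows. $\square$

PROOF OF THEOREM 2.1. Let $Y(t)=\widehat X_0+\widehat A(t)-\widehat S(t)-\zeta^nt$. By (2.1),

$$
\widehat X=Y-n^{-1/2}\sum_{k\in K_1}D_k+\Lambda,\qquad \Lambda:=n^{-1/2}\sum\nolimits'(S_k-D_k)\ge0. \tag{3.4}
$$

By Lemmas 3.2 and 3.3, (3.1) and the Skorohod representation theorem, we may assume that the following hold a.s.

(a) $\widehat A\to\alpha$ and $Y\to y$, uniformly on compact sets.

(b) $n^{-1/2}\max_kS_k([-T,T])\to0$ for every $T$, and $n^{-1/2}\sum_{K_1}S_k(t)\to\xi_0^-V(t)$ for a dense set of $t$.

(c) For all $c\ge0$ and $\phi\in\Phi$, uniformly on compact sets,

$$
n^{-1/2}\sum_{k\notin K_0}L_k^{0,\phi}\to\mu\int\phi\,dU,\qquad n^{-1/2}\sum_{k\in K_0\setminus K_1}L_k^{c,\phi}\to0.
$$

We first arrange (c) for integer $c$ and for piecewise linear $\phi$ with rational data. It then holds for all $c$ and $\phi$, because $L_k^{c,\phi}$ is monotone in both. Fix a sample point for which (a)–(c) hold. The rest of the proof is deterministic.

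*Step 1: idle periods.* Let $\tau_{k1}<\tau_{k2}<\cdots$ be the positive points of $S_k$. Let $d_{kj}$ be the time of the $j$th departure from server $k$, and let $w_{kj}\ge0$ be the length of the idle period that follows it. Let $d_{k0}=0$, and let $w_{k0}$ be the length of the initial idle period, which is zero for $k\notin K_0$. Then

$$
d_{kj}=\tau_{kj}+\sum_{0\le i<j}w_{ki}. \tag{3.5}
$$

Consider an idle period of length $w$ that starts at $d$. The server is overtaken by no server that joins the line later, and it waits for all those already there. Hence

$$
A((d,u))\le I(d)\quad\text{for }d\le u\le d+w,\qquad A([d,d+w])\ge I(d-)\quad\text{if }I(d-)>0, \tag{3.6}
$$

with the convention $I(0-)=0$.

By (3.4), $\widehat X\ge Y-n^{-1/2}\sum_{K_1}S_k$. So $\widehat I$ is bounded on compact sets, uniformly in $n$. By (a), the number of arrivals in an interval of length $h=O(n^{-1/2})$ is $n\mu h+o(n^{1/2})$, uniformly over compact sets. Thus (3.6) gives first $w\le Cn^{-1/2}$, and then

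$$
\widehat I(d-)-o(1)\le\mu n^{1/2}w\le\widehat I(d)+o(1), \tag{3.7}
$$

uniformly over idle periods that start in a given compact set. Induction on $j$ in (3.5), together with (b), now gives

$$
\max\{d_{kj}-\tau_{kj}:\ \tau_{kj}\le T\}\to0\qquad\text{for every }T. \tag{3.8}
$$

*Step 2: the initially idle servers.* For $k\in K_0\setminus K_1$, the bound $w\le Cn^{-1/2}$, (3.5) and (3.8) give $S_k-D_k\le L_k^{C,\phi}$ on $[0,T]$ for large $n$, provided $\phi\ge C$ on $[0,T]$. By (c), the contribution of these servers to $\Lambda$ tends to zero uniformly on $[0,T]$.

For $k\in K_1$, (3.8) gives $S_k((t-\varepsilon)^+)\le D_k(t)\le S_k(t)$ for $t\le T$ and large $n$. By (b), if $t_n\to t$, all limit points of $n^{-1/2}\sum_{K_1}D_k(t_n)$ lie between $\xi_0^-V(t-)$ and $\xi_0^-V(t)$, where $V(0-)=0$.

*Step 3: the missing departures.* Define

$$
\overline x(t)=\lim_{m\to\infty}\sup\{\widehat X^n(s):n\ge m,\ |s-t|\le1/m\},
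$$

and define $\underline x(t)$ in the same way with an infimum. The function $\overline x$ is upper semicontinuous. The function $\underline x$ is lower semicontinuous and locally bounded below. We claim that, along any subsequence and for any $t_n\to t$,

$$
\int_{(0,t)}\overline x(t-u)^-dU(u)\le\liminf\Lambda(t_n)\le\limsup\Lambda(t_n)\le\int_{(0,t]}\underline x(t-u)^-dU(u). \tag{3.9}
$$

By Step 2 we need only consider $k\notin K_0$. For such $k$, the difference $S_k(t_n)-D_k(t_n)$ is the number of $j$ with $\tau_{kj}\le t_n<d_{kj}$.

We use the following consequence of (3.7) and (3.8). If indices $k$ and $1\le i<j$ depend on $n$ in such a way that $\tau_{kj}\to t$ and $\tau_{kj}-\tau_{ki}\to u$, then $d_{ki}\to t-u$, and so

$$
\overline x(t-u)^-\le\liminf\mu n^{1/2}w_{ki}\le\limsup\mu n^{1/2}w_{ki}\le\underline x(t-u)^-. \tag{3.10}
$$

For the upper bound in (3.9), take $\phi\in\Phi$ with $\mu\phi(u)>\underline x(t-u)^-$ on $[0,t]$. For large $n$, whenever $\tau_{kj}\le t_n<d_{kj}$, we have

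$$
n^{1/2}w_{ki}\le\phi(\tau_{kj}-\tau_{ki})\qquad\text{for all }1\le i<j.
$$

Otherwise, since $\tau_{kj}\to t$ by (3.8), a subsequence of violations along which $\tau_{kj}-\tau_{ki}$ converges would contradict (3.10). By (3.5) and (3.8) it follows that $d_{kj}\le\tau_{kj}+b_k(\tau_{kj})$, where $b_k$ is formed with $c=0$ and $\phi$. Hence $S_k(t_n)-D_k(t_n)\le L_k^{0,\phi}(t_n)$, and (c) gives $\limsup\Lambda(t_n)\le\mu\int\phi\,dU$.

The function $u\mapsto\underline x(t-u)^-1_{[0,t]}(u)$ is bounded and upper semicontinuous. Taking the infimum over $\phi$ therefore proves the upper bound. In particular, $\overline x$ and $\underline x$ are locally bounded.

For the lower bound we may assume $t>0$. Take $\psi\in\Phi$, supported in $[0,t)$, with $\mu\psi(u)\le\overline x(t-u)^-$ there. Let $\phi=(\psi-\varepsilon)^+$, and form $b_k$ with $c=0$ and $\phi$.

By (b), the points counted by $L_k^{0,\phi}(t_n)$ converge to $t$, uniformly in $k$. For large $n$ such a point is therefore some $\tau_{kj}$, and by the condition on the support, only the positive points $\tau_{ki}$, $i<j$, contribute to its delay. Moreover, for large $n$,

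$$
n^{1/2}w_{ki}\ge\phi(\tau_{kj}-\tau_{ki})\qquad\text{for all }1\le i<j.
$$

Indeed, a subsequence of violations with $\tau_{kj}-\tau_{ki}\to u$ would give $\psi(u)\ge\varepsilon$ and $\limsup n^{1/2}w_{ki}\le\psi(u)-\varepsilon$, contrary to (3.10). Thus $d_{kj}\ge\tau_{kj}+b_k(\tau_{kj})>t_n$, and $S_k(t_n)-D_k(t_n)\ge L_k^{0,\phi}(t_n)$.

By (c), $\liminf\Lambda(t_n)\ge\mu\int\phi\,dU$. Let $\varepsilon\to0$ and take the supremum over $\psi$. Since $u\mapsto\overline x(t-u)^-1_{[0,t)}(u)$ is lower semicontinuous, this proves (3.9).

*Step 4: comparison.* By (3.4), Step 2 and (3.9),

$$
\begin{aligned}
\overline x(t)&\le y(t)-\xi_0^-V(t-)+\int_{(0,t]}\underline x(t-u)^-dU(u),\\
\underline x(t)&\ge y(t)-\xi_0^-V(t)+\int_{(0,t)}\overline x(t-u)^-dU(u).
\end{aligned}
$$

Let $e=\max(\overline x-\xi,\ \xi-\underline x)\ge0$ and $q=\xi_0^-(\Delta U+\Delta V)$. Subtracting (2.3), and using $\xi(0)=\xi_0$, we obtain

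$$
e(t)\le q(t)+\int_{(0,t]}e(t-u)\,dU(u).
$$

Iterate this inequality. The remainder tends to zero in the weighted norm of Section 2, and so

$$
e(t)\le q(t)+\sum_{j\ge1}\int q(t-u)\,dU^{*j}(u).
$$

The function $q$ vanishes off the discontinuities of $U$ and $V$, and each atom of $dU^{*j}$ is a sum of atoms of $dU$. Hence $e(t)=0$ for $t\notin\mathcal T$, which proves (ii).

In case (i) we have $q=0$, so $\overline x=\underline x=\xi$ everywhere. Then $\xi$ is continuous, and $\widehat X\to\xi$ uniformly on compact sets. $\square$

PROOF OF THEOREM 2.2. Fix $T$. We divide the servers into a slow set $K^{\rm s}$ and its complement $K^{\rm f}$.

Under (B1), let $K^{\rm s}=\{1,\dots,\lfloor pn\rfloor\}$ and $\delta=p\mu_*$. Under (B2), fix $\varepsilon\in(0,1)$ and let $K^{\rm s}=K^\delta$, with $\delta$ as in (B2). Since $K^\delta$ shrinks with $\delta$, we may take $\delta\le\varepsilon$. In both cases $K_0\subset K^{\rm s}$ for large $n$, and

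$$
\delta^n:=n^{-1}\sum_{k\in K^{\rm s}\setminus K_0}\mu_k\to\delta.
$$

Superscripts s and f denote the restriction of a sum over servers to $K^{\rm s}$ and to $K^{\rm f}$. By Lemma 3.2(i), the processes

$$
Y^{\rm f}(t):=n^{-1/2}\big(A(t)-S^{\rm f}(t)-n\delta^nt\big)=\widehat A(t)-\widehat S^{\rm f}(t)-\zeta^nt
$$

are $C$-tight.

*Step 1: the fast servers.* We show that, however the slow servers are chosen among themselves,

$$
|\Lambda^{\rm f}|_{*,T}+|\widehat I^{\rm f}|_{*,T}\to0\quad\text{in probability}. \tag{3.11}
$$

Passing to a subsequence, we may assume that a.s. $\widehat A$ and $Y^{\rm f}$ converge locally uniformly to continuous limits, and that (b) and (c) hold for the stationary servers. Choose $\ell$ so that

$$
4\mu\delta^{-1}\int_{(0,T+1]}e^{-\ell u}\,dU(u)<1.
$$

Given $\eta>0$, let $\sigma=\inf\{t:\Lambda^{\rm f}(t)>\eta e^{\ell t}\}$.

Consider a maximal interval on which $I^{\rm f}>0$, with left endpoint $s\le\sigma\wedge T$. During this interval the buffer is empty and every arrival after $s$ goes to a fast server. So, for $t$ in the interval, $I^{\rm f}(t)\le D^{\rm f}([s,t])-A((s,t])$. Since $D^{\rm f}=S^{\rm f}-n^{1/2}\Lambda^{\rm f}$ and $\Lambda^{\rm f}\ge0$, this gives

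$$
0<\widehat I^{\rm f}(t)\le Y^{\rm f}(s-)-Y^{\rm f}(t)+\Delta\widehat A(s)+\eta e^{\ell s}-n^{1/2}\delta^n(t-s). \tag{3.12}
$$

For large $n$, uniformly in $s$, the right side is negative at $t=s+2\eta\delta^{-1}e^{\ell s}n^{-1/2}$. The interval thus ends before this time, and $\widehat I^{\rm f}\le\eta e^{\ell s}+o(1)$ on it. Consequently,

$$
n^{1/2}w_{ki}\le2\eta\delta^{-1}e^{\ell d_{ki}}\qquad\text{if }k\in K^{\rm f}\text{ and }d_{ki}\le\sigma\wedge T. \tag{3.13}
$$

Suppose that $\sigma\le T$ and $\sigma\to t_*$ along a subsequence. If $k\in K^{\rm f}$ and $\tau_{kj}\le\sigma<d_{kj}$, apply (3.5) to the first departure from server $k$ after $\sigma$. This gives

$$
\sigma<\tau_{kj}+\sum_{i<j:\ d_{ki}\le\sigma}w_{ki}.
$$

By (3.13) and (b), the last sum is $o(1)$, and so is $d_{ki}-\tau_{ki}$ for each index in it, uniformly in $k$. For large $n$, (3.13) therefore yields

$$
n^{1/2}w_{ki}\le4\eta\delta^{-1}e^{\ell t_*}e^{-\ell(\tau_{kj}-\tau_{ki})}.
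$$

Let $\phi\in\Phi$ equal $4\eta\delta^{-1}e^{\ell t_*}e^{-\ell u}$ on $[0,T]$, lie below this function everywhere, and vanish beyond $T+1$. Then $S_k(\sigma)-D_k(\sigma)\le L_k^{0,\phi}(\sigma)$ for $k\in K^{\rm f}$. By (c),

$$
\limsup\Lambda^{\rm f}(\sigma)\le\mu\int\phi\,dU<\eta e^{\ell t_*}.
$$

This contradicts $\Lambda^{\rm f}(\sigma)\ge\eta e^{\ell\sigma}$, which holds by right continuity. Hence $\sigma>T$ for large $n$. Since $\eta$ is arbitrary and $\ell$ does not depend on it, (3.11) follows.

*Step 2: condition (B1).* The slow servers have a common service distribution. We may therefore attach i.i.d. service times to the successive customers routed to $K^{\rm s}$, and then $X$ does not depend on which idle slow server is chosen. So, without changing the law of $X$, we may assume that the idle slow servers form a line as in P1.

Let $A'=A-D^{\rm f}+I^{\rm f}$. Up to a constant, $A'$ is the number of customers routed to slow servers plus the number in the buffer. The buffer is empty whenever a server is idle. Hence (3.6) holds for slow servers with $(A',I^{\rm s})$ in place of $(A,I)$. Moreover,

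$$
n^{-1/2}(A'(t)-n\delta^nt)=Y^{\rm f}(t)+\Lambda^{\rm f}(t)+\widehat I^{\rm f}(t),
$$

which is $C$-tight by (3.11). We also have $\widehat I^{\rm s}=\widehat X^--\widehat I^{\rm f}$, and (3.4) holds with $(Y+\Lambda^{\rm f},\Lambda^{\rm s})$ in place of $(Y,\Lambda)$.

By the law of large numbers, (A4) holds with $V=U_*$. By Lemma 3.3, the first limit in (c), taken over $K^{\rm s}\setminus K_0$, is $\delta\int\phi\,dU_*$. These are all the facts used in Steps 1–4 of the proof of Theorem 2.1. Along subsequences, those steps now apply to the slow servers with $(\mu,U,V)$ replaced by $(\delta,U_*,U_*)$. This proves the theorem under (B1).

*Step 3: condition (B2).* Here we center each departure given its routing time, as in [12, 14]. Let $\bar u=1+|u_*|_{*,T}$. Below, $C$ depends only on $\bar u$ and $T$, and $*$ denotes convolution of functions on $\mathbb R_+$. For $k\in K^{\rm s}$, the distribution $F_k$ has a density $f_k$, and $f_k\le u_k\le\bar u$ on $[0,T]$.

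The number of routings to server $k$ is $R_k=D_k-I_k+1_{\{k\in K_0\}}$. Set

$$
M_k=D_k-1_{\{k\notin K_0\}}F_k^e-f_k*R_k.
$$

Substituting for $R_k$ gives a renewal equation for $D_k$. We solve it using $F_k^e+u_k*F_k^e=\mu_kt$, $F_k+u_k*F_k=U_k$ and $f_k+u_k*f_k=u_k$, and obtain

$$
D_k=1_{\{k\notin K_0\}}\mu_kt+1_{\{k\in K_0\}}U_k-u_k*I_k+M_k+u_k*M_k.
$$

With $\widehat M=n^{-1/2}\sum_{K^{\rm s}}(M_k+u_k*M_k)$, it follows that

$$
\widehat X=Y+\widehat S^{\rm s}+\Lambda^{\rm f}-\widehat M-n^{-1/2}\sum_{K_0}U_k+n^{-1/2}\sum_{K^{\rm s}}u_k*I_k. \tag{3.14}
$$

By Lemma 3.1(i) and (3.3), $E|\widehat S^{\rm s}|_{*,T}\le C\delta^{1/2}$ for large $n$.

To estimate $\widehat M$, list the routings to slow servers in chronological order. Let the $i$th occur at time $r_i$, go to server $k_i$, and have service time $v_i$. Let $\mathcal F_i$ be generated by $A$, the fast service processes, the initial residual times of the slow servers, and $v_1,\dots,v_i$. Then $(r_i,k_i)$ is $\mathcal F_{i-1}$-measurable, and given $\mathcal F_{i-1}$ the variable $v_i$ has law $F_{k_i}$. Terms with $r_i=\infty$ are taken to be zero below.

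The number of these routings by time $T$ is at most $\#K_0+S^{\rm s}(T)$. So the event $\mathcal E$ that it is at most $m=\lceil2\delta nT\rceil$ has probability tending to one. For constants $a_k\in[0,\bar u]$, on $\mathcal E$ and for $t\le T$,

$$
\sum_{K^{\rm s}}a_kM_k(t)=\sum_{K^{\rm s}\setminus K_0}a_k\big(1_{\{\tau_{k1}\le t\}}-F_k^e(t)\big)+\sum_{i\le m}a_{k_i}\big(1_{\{r_i+v_i\le t\}}-F_{k_i}(t-r_i)\big).
$$

By Lemma 3.1(i), the first sum on the right has expected supremum at most $C(n\delta)^{1/2}$. An increment of the second sum over an interval of length $h$ is a sum of $m$ martingale differences $\eta_i$, whose conditional second and fourth moments are at most $Ch$. Rosenthal's inequality for martingales ([10], Theorem 2.12) gives

$$
E\Big(\sum\eta_i\Big)^4\le C\Big\{E\Big(\sum E[\eta_i^2\mid\mathcal F_{i-1}]\Big)^2+\sum E\eta_i^4\Big\}\le C(m^2h^2+mh).
$$

Also, $\sum_{i\le m}a_{k_i}F_{k_i}(t-r_i)$ is nondecreasing and Lipschitz on $[0,T]$ with constant $\bar u^2m$. Lemma 3.1(ii) thus bounds the expected supremum of the second sum by $Cm^{1/2}$.

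Apply these bounds with $a_k=1$, and with $a_k=u_k(s)$ for each $s\le T$. Since

$$
\Big|\sum_{K^{\rm s}}u_k*M_k\Big|_{*,T}\le\int_0^T\Big|\sum_{K^{\rm s}}u_k(s)M_k\Big|_{*,T}\,ds,
$$

we obtain $E[|\widehat M|_{*,T};\mathcal E]\le C\delta^{1/2}$ for large $n$.

Finally, let $z=\widehat X-Y+\widehat X_0^-U_*-u_**\widehat X^-$. This process does not depend on $\varepsilon$ or $\delta$. By (3.14) and (B2),

$$
|z|_{*,T}\le|\widehat S^{\rm s}|_{*,T}+|\widehat M|_{*,T}+|\Lambda^{\rm f}|_{*,T}+\bar uT|\widehat I^{\rm f}|_{*,T}+2\varepsilon T|\widehat X^-|_{*,T}.
$$

Dropping the nonnegative terms in (3.14) gives

$$
|\widehat X^-|_{*,T}\le|Y|_{*,T}+|\widehat S^{\rm s}|_{*,T}+|\widehat M|_{*,T}+\bar uT\widehat X_0^-.
$$

Let $n\to\infty$ and then $\varepsilon\to0$, recalling (3.11) and $\delta\le\varepsilon$. We conclude that $|z|_{*,T}\to0$ in probability. Thus $\widehat X$ solves the Volterra equation with kernel $dU_*$ and input $Y-\widehat X_0^-U_*+z$, and this input converges weakly to $y-\xi_0^-U_*$. Continuity of the solution map completes the proof. $\square$

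**4. Policy P1 in an i.i.d. environment.** Let $\Pi_1,\Pi_2,\dots$ be i.i.d. random laws of stationary simple point processes, independent of $(N,X_0)$. Let $\Pi_k$ be the conditional law of $S_k$. As in [2], assume that $N\le2n$ and

$$
\big(\widehat X_0,\ n^{-1/2}(N-n)\big)\Rightarrow(\xi_0,\nu).
$$

Take $K_1=\varnothing$, and allow $K_0$ to depend on the $\Pi_k$. Let $S$ have the unconditional law of $S_1$. Assume that $\mu=ES(1)\in(0,\infty)$ and that (A0) holds.

THEOREM 4.1. (i) *Suppose $ES(1)^2<\infty$, and let $U=\mu^{-1}EH_1$. Then, under P1, the conclusions of Theorem 2.1 hold with $V=0$ and*

$$
\xi(t)=\xi_0+\alpha(t)-\mu\nu t-\widetilde G(t)+\int_{(0,t]}\xi(t-s)^-\,dU(s). \tag{4.1}
$$

*Here $\widetilde G$ is a centered Gaussian process with the covariance of $S$, independent of $(\xi_0,\nu,\alpha)$.*

(ii) *Suppose $ES(1)^2=\infty$. Then, under any routing policy, $\liminf_nP(\widehat X(1)>c)\ge1/13$ for every $c$. In particular, no subsequence of $\widehat X$ is tight.*

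PROOF. (i) The function $U$ is finite, and by dominated convergence it is right-continuous with $U(0)=0$. The law of large numbers gives (A1), with $m_2=E\mu_1^2$. Assumption (A2) is immediate. The central limit theorem gives (A3) with $\zeta=\mu\nu+\zeta_0$, where $\zeta_0$ is centered normal with variance $m_2-\mu^2$ and is independent of $(\xi_0,\nu)$. By (2.2) and (3.3), the process $\widetilde G(t)=G(t)+\zeta_0t$ has variance

$$
\mu t+2\mu\int_0^tU(s)\,ds-\mu^2t^2=\operatorname{Var}S(t). \tag{4.2}
$$

Both $\widetilde G$ and $S$ have stationary increments, so their covariances agree.

(ii) Let $Z_k=S_k(1)$. Since $D_k\le S_k$,

$$
\widehat X(1)\ge\widehat X_0+\widehat A(1)-\mu n^{-1/2}(N-n)-n^{-1/2}\sum_{k\le N}(Z_k-\mu).
$$

The first three terms on the right are tight, and given $N$ the $Z_k$ are i.i.d. It therefore suffices to show that, for each $c>0$,

$$
\liminf_{j\to\infty}P\Big(\sum_{k\le j}Z_k\le j\mu-cj^{1/2}\Big)\ge\frac1{13}.
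$$

Feige's inequality [7] states that a sum of independent nonnegative variables with means at most one is less than its mean plus one with probability at least $1/13$. Thus $P(\sum_{k\le j}Z_k<(j+1)\mu)\ge1/13$. It remains to show that the sum falls in any given interval of length $2cj^{1/2}$ with probability tending to zero.

Take $M$ so large that $P(Z_1\le M)>1/2$ and $s_M^2=\operatorname{Var}(Z_1\mid Z_1\le M)>0$. Condition on the indices and values of the terms that exceed $M$. With probability tending to one, at least $j/2$ terms remain, and they are i.i.d. with variance $s_M^2$. By the central limit theorem, the upper limit of the probability in question is at most $2c/s_M$. Since $s_M\to\infty$ as $M\to\infty$, the result follows. $\square$

REMARK 4.1. Suppose that server $k$ works at speed $\mu_k$ on i.i.d. jobs of an arbitrary distribution $F$ on $(0,\infty)$ with mean one. If $U_F$ is the renewal function of $F$, then

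$$
U(t)=\mu^{-1}E[\mu_1U_F(\mu_1t)].
$$

Because $x-1\le U_F(x)\le C(1+x)$, the condition of Theorem 4.1(i) is exactly $E\mu_1^2<\infty$, as in [2].

If $K_0$ is independent of the speeds, the idle servers may instead be taken fresh. Theorem 2.1 then applies with $V(t)=EU_F(\mu_1t)$ and $\zeta=\mu\nu+\zeta_0-\mu\xi_0^-$. For equal speeds the kernel is that of Reed [14], Corollary 5.2. In that special case [14] gives convergence in $\mathbb D$ even when $F$ has atoms and $\xi_0<0$, where we obtain only part (ii) of Theorem 2.1.

REMARK 4.2. The question of when the limit is a one-dimensional diffusion is raised in [2]. With renewal arrivals, it suffices that $U$ be linear. Indeed, if $U(t)=\gamma t$, then (4.2) equals $\mu t+\mu(\gamma-\mu)t^2$. So $\widetilde G$ is a Brownian motion plus an independent normal drift, and (4.1) has the form of (2.20) in [2].

Linearity does not require exponential servers. Let each server be, with probability $1/2$ each, a renewal server with one of the two service densities

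$$
4te^{-2t},\qquad (1-5^{-1/2})e^{-(3-\sqrt5)t}+(1+5^{-1/2})e^{-(3+\sqrt5)t}.
$$

Both have mean one. Their Laplace transforms are $4/(s+2)^2$ and $(2s+4)/(s^2+6s+4)$, so their renewal densities are $1-e^{-4t}$ and $1+e^{-4t}$. Hence $U(t)=t$, and under P1 this system has the same limit as the $GI/M/N$ queue of [9].
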